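# Exotic tori and Oh's area conjecture in the complex projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every torus in the Hamiltonian class of the Chekanov torus, or of any other exotic Vianna torus in $\mathbb{CP}^2$, has area at least $8\pi/3$. This exceeds the area of the Clifford torus and answers a question of Dimitroglou Rizell and Evans. In the Clifford class we prove Oh's conjectured sharp inequality, with its equality case, for all balanced tori and for all conformal types outside an explicit compact set. We also improve Goldstein's unconditional bound. We do not prove Oh's conjecture in full.

## 1. Introduction

Give $\mathbb{CP}^2=S^5/S^1$ the quotient metric, so that complex lines have area $\pi$. The Clifford torus $T=\{|z_0|=|z_1|=|z_2|\}$ has area
$$A_0=\frac{4\pi^2}{3\sqrt3}=7.5976\ldots$$
A Lagrangian torus is *Clifford-type* if it is Hamiltonian isotopic to $T$.

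Chen and Warren [CW] study a gradient flow of volume inside a Hamiltonian isotopy class. The basic question behind that flow is how small the volume can become. Oh [O1, O2] conjectured that every Clifford-type torus has area at least $A_0$.

There are infinitely many other classes of monotone tori. Vianna [V] constructed a torus $T_{a,b,c}$ for each Markov triple $a^2+b^2+c^2=3abc$. The torus $T_{1,1,1}$ is the Clifford torus and $T_{1,1,2}$ is the Chekanov torus.

### Previous results

- Oh proved that $T$ is Hamiltonian stable, which is a local statement.
- Goldstein [G] proved in 2003 that Clifford-type tori have area at least $4\pi/\sqrt3=0.9549\ldots A_0$. His argument also applies to the Vianna tori. To my knowledge it has remained the best bound in all these classes; see [DE].
- Dimitroglou Rizell and Evans [DE, end of §3] ask whether Chekanov-type tori must be larger than the Clifford torus, or can come arbitrarily close to it in area.
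- Recent work proves that embedded minimal Lagrangian tori in $\mathbb{CP}^2$ are congruent to $T$ [U], and establishes Lagrangian Willmore inequalities in $\mathbb{CP}^2$ [WXZ] and $\mathbb C^2$ [LY]. These results control smooth critical points of area. They do not bound the area of an arbitrary competitor, because no smooth minimizer is known to exist.

### New results

**Theorem A.** Let $a\le b\le c$ be a Markov triple other than $(1,1,1)$. Every torus $L$ Hamiltonian isotopic to $T_{a,b,c}$ satisfies
$$\operatorname{Area}(L)\ \ge\ \frac{4\pi c}{3ab}\ \ge\ \frac{8\pi}{3}\ >\ 1.1\,A_0 .$$

Now let $L$ be Clifford-type, with area $A$. Call a loop on $L$ *Maslov-zero* if it bounds a disc of Maslov index zero, or equivalently of symplectic area zero. We use three invariants.

- $e(L)$ is the least extremal length of a primitive Maslov-zero class. If $L$ is conformal to $\mathbb R^2/\Lambda$, the extremal length of $v\in\Lambda$ is $\operatorname{EL}(v)=|v|^2/\operatorname{covol}\Lambda$.
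- $\sigma(L)$ is the least length of a Maslov-zero loop that is noncontractible in $L$.
- $\iota(L)=\|M-\frac13I\|$, where $M=\frac1A\int_L xx^*\,dA$, points are represented by unit vectors $x$, and the norm is Hilbert–Schmidt. We call $L$ *balanced* if $\iota(L)=0$.

**Theorem B.** Let $L$ be Clifford-type, and suppose that at least one of the following holds:

1. $e(L)\ge 2/\sqrt3$ or $e(L)\le 0.55$;
2. $\iota(L)\le 1/30$ or $\iota(L)\ge 1/4$;
3. $\sigma(L)\ge 2\sqrt2\,\pi/3$ or $\sigma(L)\le 1.56$.

Then $\operatorname{Area}(L)\ge A_0$, with equality only if $L=gT$ for some $g\in U(3)$.

The conformal types omitted by (1) lie in a compact set that does not contain the type of $T$, since $e(T)=2\sqrt3$. Two special cases are worth stating.

- Oh's inequality holds for $\phi(T)$ whenever $\phi$ is Hamiltonian and $\phi|_T$ is $3$-quasiconformal.
- It holds for every Clifford-type torus invariant under a subgroup of $U(3)$ that acts irreducibly on $\mathbb C^3$. Such a torus is balanced by Schur's lemma.

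**Theorem C.** Every Clifford-type torus has area greater than $0.96\,A_0$.

Oh's conjecture remains open for tori that fail all three conditions of Theorem B.

The main idea is to count complex lines. Area controls the measure of the lines that meet $L$, and holomorphic discs control the measure of the lines that miss it. For exotic tori this is enough. For Clifford-type tori we add a Loewner-type argument and an inequality for winding numbers that uses the Lagrangian condition.

## 2. Preliminaries

### 2.1 Results from symplectic topology

We use the following published facts.

**(D1)** If $L$ is Clifford-type, then $H_2(\mathbb{CP}^2,L)$ has a basis $\beta_0,\beta_1,\beta_2$ whose sum is the class of a line. Each $\beta_j$ has Maslov index $2$, area $\pi/3$, and a nonzero count of holomorphic discs [C].

**(D2)** If $L$ is Hamiltonian isotopic to $T_{a,b,c}$, there are classes $\beta_0,\beta_1,\beta_2$ of Maslov index $2$, area $\pi/3$ and nonzero disc count, such that
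$$a^2\partial\beta_0+b^2\partial\beta_1+c^2\partial\beta_2=0 .$$
Their boundaries are the vertices of Vianna's boundary Maslov-2 convex hull. This hull is dual to the moment triangle of $\mathbb{CP}(a^2,b^2,c^2)$ [V].

**(F)** If $L$ is Clifford-type, $g\in U(3)$, and $gL$ is transverse to $L$, then $\#(L\cap gL)\ge4$ [C].

For monotone tori, these disc counts are invariant under Hamiltonian isotopy and independent of the generic compatible almost complex structure. Since $\pi/3$ is the least positive area of a disc class, no bubbling can occur in the classes $\beta_j$. Gromov compactness therefore gives a disc $D_j$ in each class $\beta_j$ that is holomorphic for the *standard* complex structure.

### 2.2 Crofton's formula

Write $\langle z,w\rangle=\sum z_j\bar w_j$. For $\xi\in S^5$, let $\ell_\xi$ be the line $\{\langle z,\xi\rangle=0\}$. The symbols $\mathbb P$ and $\mathbb E$ refer to uniformly distributed $\xi$.

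Let $\Sigma$ be a compact parametrized surface, and let $\psi$ be a bounded function on the space of lines. The coarea formula and unitary invariance give
$$\mathbb E\big[\psi\cdot\#(\Sigma\cap\ell_\xi)\big]=\frac2\pi\int_\Sigma \mathbb E_{\xi\perp x}\Big[\psi\,\big|\operatorname{Im}\big(\overline{\langle\tau_1,\xi\rangle}\langle\tau_2,\xi\rangle\big)\big|\Big]\,dA(x). \tag{1}$$
Here $\tau_1,\tau_2\in x^\perp$ represent an orthonormal tangent frame, and the inner average is over the unit sphere of $x^\perp$. The constant is fixed by taking $\Sigma$ to be a line; compare [H].

For a holomorphic disc we may take $\tau_2=i\tau_1$, and the inner average for $\psi=1$ is $1/2$. Hence
$$\mathbb E\,\#(D_j\cap\ell_\xi)=\tfrac13. \tag{2}$$

Now let $L$ be a Lagrangian torus of area $A$. It is null-homologous, since $\int_L\omega=0$. Therefore
$$n(\xi):=\tfrac12\#(L\cap\ell_\xi)$$
is an integer for almost every $\xi$.

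In this case $\tau_1,\tau_2$ is a unitary basis of $x^\perp$. Twice the imaginary part in (1) is a coordinate of the Hopf map $S^3\to S^2$, so it is uniformly distributed on $[-1,1]$. Its absolute value is invariant under the group $O(2)$ of the tangent plane, which acts irreducibly on $x^\perp\cong\mathbb C^2$. So the mean of $\xi\xi^*$, weighted by this absolute value, is $\frac12(I-xx^*)$. We obtain
$$\mathbb E\,n=\eta:=\frac{A}{4\pi},\qquad \mathbb E[n\,\xi\xi^*]=\frac\eta2(I-M). \tag{3}$$

Let $\Omega$ be the set of lines that miss $L$. Since $n\ge1$ almost everywhere outside $\Omega$,
$$A\ge4\pi\big(1-\mathbb P(\Omega)\big). \tag{4}$$

A line $\ell\in\Omega$ has a well-defined intersection number with every class in $H_2(\mathbb{CP}^2,L)$. By positivity of intersections, $\beta_j\cdot\ell\ge0$. For almost every such line this number equals $\#(D_j\cap\ell)$. Thus (2) gives
$$\mathbb E\big[\mathbf 1_\Omega\;\beta_j\cdot\ell\big]\le\tfrac13. \tag{5}$$

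## 3. Proof of Theorem A

By (D2), the class $a^2\beta_0+b^2\beta_1+c^2\beta_2$ has zero boundary and area $\frac\pi3(a^2+b^2+c^2)=\pi abc$. It is therefore $abc$ times the class of a line. For $\ell\in\Omega$, the nonnegative integers $n_j=\beta_j\cdot\ell$ satisfy
$$a^2n_0+b^2n_1+c^2n_2=abc .$$

The triple is not $(1,1,1)$, so $3abc=a^2+b^2+c^2<3c^2$. Hence $c^2>abc$, which forces $n_2=0$. Integrating over $\Omega$ and using (5),
$$abc\;\mathbb P(\Omega)\le\frac{a^2+b^2}{3}=abc-\frac{c^2}{3}.$$
Now (4) gives $A\ge4\pi c/(3ab)$.

It remains to check that $c\ge2ab$. The polynomial $t^2-3abt+a^2+b^2$ has roots $c$ and $3ab-c$. Its value at $t=b$ is $a^2+2b^2-3ab^2\le0$, so $b$ lies between the roots. Since $c>ab\ge b$, we get $3ab-c\le b\le ab$. ∎

## 4. The horizontal lift and a Loewner-type inequality

From now on $L$ is Clifford-type. Uniformize it as $\mathbb R^2/\Lambda$, with induced metric $\rho^2|dx|^2$. Write $\operatorname{av}$ for the average with respect to the flat measure. The classes $\gamma_j=\partial\beta_j$ generate $\Lambda=H_1(L)$, subject only to $\gamma_0+\gamma_1+\gamma_2=0$.

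The Hopf connection is flat over a Lagrangian. So $L$ has a lift $F:\mathbb R^2\to S^5$ with
$$\langle dF,F\rangle=0,\qquad F(x+v)=\chi(v)F(x)\quad(v\in\Lambda),$$
for some character $\chi$. Write $F_j=\partial F/\partial x_j$. Conformality and the Lagrangian condition say that
$$F,\ F_1/\rho,\ F_2/\rho\quad\text{is a unitary basis of }\mathbb C^3. \tag{6}$$

For a loop $\gamma\subset L$ that misses $\ell_\xi$, define its winding number by
$$w_\gamma(\xi)=\frac1{2\pi}\int_\gamma d\arg\langle F,\xi\rangle .$$
If $\gamma$ bounds a disc $S$ in $\mathbb{CP}^2$, then
$$w_\gamma(\xi)=S\cdot\ell_\xi-\frac1\pi\int_S\omega. \tag{7}$$
To see this, lift $S$ to a map $G$ into $S^5$. The boundary winding number of $\langle G,\xi\rangle$ is $S\cdot\ell_\xi$. Along the boundary, $F=e^{-i\varphi}G$ with $d\varphi=\operatorname{Im}\langle dG,G\rangle$. The exterior derivative of $\operatorname{Im}\langle dG,G\rangle$ is $2\omega$, so Stokes' theorem gives (7).

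In particular $\chi(\gamma_j)=e^{-2\pi i/3}$. The kernel $\Lambda_0$ of $\chi$ has index three. It consists of the Maslov-zero classes
$$v=\sum v_j\gamma_j,\qquad v_j\in\mathbb Z,\quad\sum v_j=0. \tag{8}$$

**Lemma 1.** If $u\in\Lambda\setminus\Lambda_0$, then $A\cdot\operatorname{EL}(u)\ge8\pi^2/9$.

*Proof.* Replacing $u$ by $-u$ if necessary, assume $\chi(u)=e^{-2\pi i/3}$. Expand
$$F=\sum_kc_ke^{2\pi ik\cdot x},$$
where $k$ runs over the translate of the dual lattice determined by $\chi$. The identities $|F|=1$ and $\langle dF,F\rangle=0$ give $\sum|c_k|^2=1$ and $\sum k|c_k|^2=0$. Since $k\cdot u\in-\frac13+\mathbb Z$,
$$0\le\sum_k\big(k\cdot u+\tfrac13\big)\big(k\cdot u-\tfrac23\big)|c_k|^2=\frac{\operatorname{av}|dF(u)|^2}{4\pi^2}-\frac29=\frac{A\operatorname{EL}(u)}{4\pi^2}-\frac29. \tag{9}$$
∎

Lemma 1 is an averaged isoholonomic inequality (compare [M]). We use it as in Loewner's systolic inequality. Li–Yau [LiY] and Montiel–Ros [MR] use Fourier series in a similar way for the Willmore problem.

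**Proposition 2.** If $e(L)\ge2/\sqrt3$, then $A\ge A_0$, with equality only for unitary images of $T$.

*Proof.* A shortest nonzero vector $u\in\Lambda$ satisfies $\operatorname{EL}(u)\le2/\sqrt3$, with equality only if $\Lambda$ is hexagonal. If $\Lambda$ is not hexagonal, the hypothesis forces $u\notin\Lambda_0$, and Lemma 1 gives $A>A_0$.

Suppose $\Lambda$ is hexagonal. At most one of its three pairs of shortest vectors lies in $\Lambda_0$. So there is a basis $u_1,u_2$ of shortest vectors with $\chi(u_j)=e^{-2\pi i/3}$, and Lemma 1 gives $A\ge A_0$.

If equality holds, then (9) is an equality for both $u_1$ and $u_2$. Write $x=t_1u_1+t_2u_2$ and $\zeta_j=e^{2\pi it_j}$. Then
$$F=e^{-2\pi i(t_1+t_2)/3}\,(c_{00}+c_{10}\zeta_1+c_{01}\zeta_2+c_{11}\zeta_1\zeta_2).$$
The coefficients of $\zeta_1\zeta_2$ and $\zeta_1\bar\zeta_2$ in $|F|^2=1$ give $c_{11}\perp c_{00}$ and $c_{10}\perp c_{01}$. The coefficients of $\zeta_1$ in $|F|^2=1$ and in $\langle\partial_{t_2}F,F\rangle=0$ give
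$$\langle c_{10},c_{00}\rangle+\langle c_{11},c_{01}\rangle=0,\qquad-\langle c_{10},c_{00}\rangle+2\langle c_{11},c_{01}\rangle=0 .$$
So both inner products vanish, and the same argument applies to $\zeta_2$.

The four coefficients are thus mutually orthogonal in $\mathbb C^3$, so at most three are nonzero. Hence, in some unitary coordinates, $L$ is a torus orbit $\{|z_j|^2=y_j\}$ with $y_j>0$ and $\sum y_j=1$. This orbit bounds discs of areas $\pi y_j$. All disc areas lie in $\frac\pi3\mathbb Z$, so each $y_j=\frac13$. ∎

## 5. Winding numbers

### 5.1 The three types of missing lines

By (D1), a line $\ell\in\Omega$ has $\sum_j\beta_j\cdot\ell=1$, and each term is a nonnegative integer. So $\Omega$ is the disjoint union of the sets
$$\Omega_i=\{\ell\in\Omega:\ \beta_j\cdot\ell=\delta_{ij}\text{ for all }j\},\qquad i=0,1,2 .$$
Put $\mu_i=\mathbb P(\Omega_i)$. By (5) and (7),
$$\mu_i\le\tfrac13,\qquad w_{\gamma_j}=\delta_{ij}-\tfrac13\ \text{ on }\Omega_i. \tag{10}$$
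In particular, a loop in the class (8) has winding number $v_i$ on $\Omega_i$.

### 5.2 A two-point formula

For $x\in S^5$ and $\tau\perp x$, put $Z_{x,\tau}(\xi)=\langle\tau,\xi\rangle/\langle x,\xi\rangle$. Averaging over the diagonal torus of a unitary basis adapted to $x$ and $\tau$ gives
$$\mathbb E\,Z_{x,\tau}=0,\qquad\mathbb E[Z_{x,\tau}\,\xi\xi^*]=\tfrac13\,\tau x^*. \tag{11}$$

The next lemma leads to a complex projective analogue of the Banchoff–Pohl formula [BP].

**Lemma 3.** Let $x,y\in S^5$, and suppose $h=\langle x,y\rangle$ has $|h|<1$. If $\tau\perp x$ and $\tau'\perp y$, then
$$\mathbb E[Z_{x,\tau}Z_{y,\tau'}]=\frac{\langle\tau,y\rangle\langle\tau',x\rangle}{1-|h|^2}.$$
Moreover, $\mathbb E|Z_{x,\tau}Z_{y,\tau'}|\le C|\tau||\tau'|\big(1+|\log(1-|h|^2)|\big)$ for an absolute constant $C$.

*Proof.* The functions are homogeneous of degree zero, so we may take $\xi$ to be a standard complex Gaussian vector. Put $P=\langle x,\xi\rangle$ and $Q=\langle y,\xi\rangle$.

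By polar coordinates, $\mathbb E|Z_{x,\tau}Z_{y,\tau'}|$ is at most a constant times $|\tau||\tau'|\,\mathbb E|PQ|^{-1}$. Given $P$, the variable $Q$ is Gaussian with mean $\bar hP$ and variance $1-|h|^2$. Hence
$$\mathbb E\big[|Q|^{-1}\mid P\big]\le C\big(|hP|+\sqrt{1-|h|^2}\big)^{-1}.$$
Integrating in $P$ gives the logarithmic bound.

Next write
$$\tau=\frac{\langle\tau,y\rangle}{1-|h|^2}(y-\bar hx)+\tau_\perp,\qquad\tau'=\frac{\langle\tau',x\rangle}{1-|h|^2}(x-hy)+\tau'_\perp,$$
where $\tau_\perp$ and $\tau'_\perp$ are orthogonal to both $x$ and $y$. Rotating the phase of the component of $\xi$ orthogonal to $x,y$ shows that every term containing $\tau_\perp$ or $\tau'_\perp$ has mean zero. Finally, $\mathbb E[Q/P]=\bar h$ and $\mathbb E[P/Q]=h$, so
$$\mathbb E\big[(Q/P-\bar h)(P/Q-h)\big]=1-|h|^2 .$$
This proves the formula. ∎

The logarithmic bound is integrable over pairs of points of a compact immersed curve or surface. This justifies the uses of Fubini's theorem below.

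**Proposition 4.** $A\ge\dfrac{8\pi}3-\dfrac{\sigma(L)^2}{\pi}$.

*Proof.* Let $\gamma$ be an immersed, noncontractible Maslov-zero loop. Since $|\langle F,\xi\rangle|$ is single-valued on $L$,
$$w_\gamma=\frac1{2\pi i}\int_\gamma Z_{F,\dot F}\,dt .$$
If $\tau\perp x$, then $|\langle\tau,y\rangle|\le|\tau|\sqrt{1-|h|^2}$. So Lemma 3 gives $\mathbb E\,w_\gamma^2\le\operatorname{length}(\gamma)^2/4\pi^2$.

At least two of the integers $v_i$ in (8) are nonzero, so $w_\gamma^2\ge1$ on two of the sets $\Omega_i$. The third set has measure at most $1/3$. Therefore
$$\mathbb P(\Omega)\le\frac13+\frac{\operatorname{length}(\gamma)^2}{4\pi^2},$$
and (4) completes the proof. ∎

### 5.3 The mean winding vector

Let $\Pi$ be the $L^2$ projection onto the functions $\xi\mapsto\langle H\xi,\xi\rangle$, with $H$ Hermitian and traceless. Since $\mathbb E\langle H\xi,\xi\rangle^2=\|H\|^2/12$, every real function $\varphi$ satisfies
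$$\|\Pi\varphi\|_2=\sqrt{12}\,\big\|\mathbb E[\varphi\,(\xi\xi^*-\tfrac13I)]\big\|\le\sqrt8\;\mathbb E|\varphi|. \tag{12}$$
In particular $\Pi$ extends to $L^1$. Define the positive definite quadratic form
$$\mathcal Q(\varphi)=\|\varphi\|_2^2-\tfrac34\|\Pi\varphi\|_2^2 .$$

For $j=1,2$, set
$$m_j(\xi)=\frac{\operatorname{av}Z_{F,F_j}(\xi)}{2\pi i},\qquad B_j=\frac{\operatorname{av}(F_jF^*)}{2\pi i},\qquad q=\frac{\operatorname{av}\rho^2}{4\pi^2}.$$

The function $m_j$ is real almost everywhere, because the real part of $Z_{F,F_j}$ is $\partial_j\log|\langle F,\xi\rangle|$. On $\Omega$ the form $d\arg\langle F,\xi\rangle$ is smooth and closed, so $m=(m_1,m_2)$ satisfies $m\cdot v=w_v$ for all $v\in\Lambda$.

The matrix $B_j$ is Hermitian, because $FF^*$ is periodic. It is traceless, because $F$ is horizontal. By (11) and (12),
$$\mathbb E\,m_j=0,\qquad\|\Pi m_j\|_2^2=\tfrac43\|B_j\|^2. \tag{13}$$

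**Proposition 5.** Let $\lambda$ be the largest eigenvalue of $M$. Then
$$\mathbb E|m|^2\le q,\qquad\mathcal Q(m_1)+\mathcal Q(m_2)\le\lambda q .$$

*Proof.* Put $h=\langle F(x),F(y)\rangle$ and
$$K(x,y)=-\sum_{j=1}^2\langle F_j(x),F(y)\rangle\langle F_j(y),F(x)\rangle .$$
By (6), $\sum_j|\langle F_j(x),F(y)\rangle|^2=\rho(x)^2(1-|h|^2)$. The Cauchy–Schwarz inequality then gives
$$|K|\le\rho(x)\rho(y)(1-|h|^2)\le\tfrac12\big(\rho(x)^2+\rho(y)^2\big)(1-|h|^2).$$

Lemma 3 and a direct expansion of $\operatorname{tr}B_j^2$ give
$$\mathbb E|m|^2=\frac1{4\pi^2}\operatorname{av}_{x,y}\frac{K}{1-|h|^2},\qquad\sum_j\|B_j\|^2=\frac1{4\pi^2}\operatorname{av}_{x,y}K .$$
The first claim follows at once. For the second, subtract these identities and use (13):
$$\sum_j\mathcal Q(m_j)\le\frac1{4\pi^2}\operatorname{av}_{x,y}\big(\rho(x)^2|h|^2\big)=q\operatorname{av}_y\langle MF(y),F(y)\rangle\le\lambda q .$$
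∎

Since $M-\frac13I$ is traceless,
$$\lambda\le\tfrac13+\sqrt{2/3}\;\iota(L). \tag{14}$$

## 6. A weighted form of Goldstein's inequality

**Proposition 6.** $A^2\big(1-\tfrac32\iota(L)^2\big)\ge16\pi^2/3$.

*Proof.* Let $dg$ be Haar probability measure on $U(3)$, and let $\nu$ be a continuous weight. The kinematic formula [H, G] reads
$$\int\nu(g)\,\#(gL\cap L)\,dg=\frac3{4\pi^2}\int_L\int_L\bar\nu(x,y)\,dA(x)\,dA(y).$$
Here $\bar\nu(x,y)$ is the mean of $\nu$ over $\{g:g[x]=[y]\}$, with probability density proportional to $|g_*T_xL\wedge T_yL|$. The weight passes through the usual coarea proof unchanged. The constant is fixed by $\mathbb{RP}^2$, which has area $2\pi$ and meets a generic unitary image of itself in three points.

Let $H$ be Hermitian and traceless with $\|H\|=1$, and take
$$\nu(g)=1-\operatorname{tr}(gHg^{-1}H).$$
Then $\nu\ge0$ and $\int\nu\,dg=1$. By (F), the left side of the kinematic formula is at least $4$.

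The density is invariant under right multiplication by the group $O(2)$ that fixes $x$ and preserves $T_xL$. Averaging $H$ over this group gives $\frac32\langle Hx,x\rangle(xx^*-\frac13I)$. Therefore
$$\bar\nu(x,y)=1-\tfrac32\langle Hx,x\rangle\langle Hy,y\rangle ,$$
and so
$$4\le\frac{3A^2}{4\pi^2}\Big(1-\tfrac32(\operatorname{tr}HM)^2\Big).$$
Choose $H$ with $\operatorname{tr}HM=\iota(L)$. ∎

## 7. Proofs of Theorems B and C

Suppose that $A\le A_0$ and that $L$ is not a unitary image of $T$. We must show that all the conditions of Theorem B fail, and that $A>0.96A_0$.

Write $e,\sigma,\iota$ for the three invariants. By assumption and Proposition 2,
$$\eta\le\frac{\pi}{3\sqrt3}<0.6046,\qquad e<\frac2{\sqrt3}.$$

**Step 1: the length condition and large imbalance.** If $\sigma\le1.56$, Proposition 4 gives $A>7.6>A_0$. So $\sigma>1.56$.

Average the squared lengths of the straight loops in a class realizing $e$. This gives $\sigma^2\le eA<8\pi^2/9$. Thus condition (3) fails.

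Proposition 6 gives $\iota^2\le\frac23(1-9/\pi^2)$. Hence $\iota<1/4$, and (14) gives
$$\lambda<0.5313. \tag{15}$$

**Step 2: the shortest Maslov-zero class.** Let $v$ be a primitive Maslov-zero class realizing $e$. Choose the flat coordinates so that $v=(1,0)$. Then
$$\operatorname{covol}\Lambda=1/e,\qquad q=e\eta/\pi<2/9 .$$

In the notation of (8), $m_1=v_i$ on $\Omega_i$. If every $v_i$ were nonzero, Proposition 5 would give $\mathbb P(\Omega)<2/9$. Then $\eta>7/9$ by (4), which is false.

So some $v_i$ vanishes. After relabelling, primitivity gives $v=\gamma_1-\gamma_2$. The vectors $v,\gamma_1$ form a basis of $\Lambda$, so we may assume that the second coordinate of $\gamma_1$ is $1/e$. By (10),
$$|m_1|=1\ \text{ on }\Omega_1\cup\Omega_2,\qquad m=(0,-e/3)\ \text{ on }\Omega_0. \tag{16}$$

Introduce the nonnegative quantities
$$X=\mu_1+\mu_2,\qquad\delta=\tfrac13-\mu_0,\qquad W=\mathbb E(n-1)_+ .$$
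Almost everywhere,
$$\mathbf 1_{\Omega_0}=1-n+(n-1)_+-\mathbf 1_{\Omega_1\cup\Omega_2}.$$
Taking expectations gives
$$X=\tfrac23-\eta+W+\delta>0.062. \tag{17}$$
Applying $\Pi$ instead, and using (3) and (12), gives
$$s:=\|\Pi\mathbf 1_{\Omega_0}\|_2\le\sqrt3\,\eta\iota+\sqrt8\,(X+W). \tag{18}$$

**Step 3: a lower bound for $\mathcal Q(m_1)$.** In the Fourier expansion of $F$, each $k_1=k\cdot v$ is an integer. We have
$$B_1=\sum k_1c_kc_k^*=P_+-P_-,$$
where the positive semidefinite matrices $P_\pm$ collect the terms with $\pm k_1>0$.

Their traces are equal, since $B_1$ is traceless. The sum of their traces is at most $\sum k_1^2|c_k|^2=q$. Hence
$$\|B_1\|^2\le(\operatorname{tr}P_+)^2+(\operatorname{tr}P_-)^2\le q^2/2 .$$
By (13) and (16), $\mathcal Q(m_1)\ge X-q^2/2$. Proposition 5 now gives
$$X+\mathcal Q(m_2)\le\lambda q+\tfrac12q^2. \tag{19}$$

If $e\le0.55$, then $q<0.1059$. By (15) and (19), $X<0.0619$, contradicting (17). Thus condition (1) fails.

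**Step 4: a lower bound for $\mathcal Q(m_2)$.** Put $\Psi=\mu_0-\mathbf 1_{\Omega_0}$. By (10), (13) and (16),
$$\mathbb E[m_2\Psi]=\frac{e\mu_0}{3},\qquad\|\Psi\|_2^2=\mu_0(1-\mu_0)\le\frac29,\qquad\|\Pi\Psi\|_2=s .$$
The inverse of $I-\frac34\Pi$ is $I+3\Pi$. Completing the square shows that, for every real $t$,
$$\mathcal Q(m_2)\ge2t\,\mathbb E[m_2\Psi]-t^2\big(\|\Psi\|_2^2+3s^2\big).$$
Taking $t=e/4$ gives
$$\mathcal Q(m_2)\ge e^2R,\qquad R:=\frac1{24}-\frac\delta6-\frac3{16}s^2. \tag{20}$$

**Step 5: the two remaining cases.** We must exclude $\iota\le1/30$, and separately $A\le0.96A_0$. In the second case Proposition 6 gives $\iota<0.084$. So in each case we have bounds $\eta\le\bar\eta$ and $\iota\le\bar\iota$, listed in the table below. Put
$$\kappa=\bar\eta/\pi,\qquad\bar q=2\kappa/\sqrt3,\qquad\bar\lambda=\tfrac13+\sqrt{2/3}\;\bar\iota .$$
The table also lists constants satisfying
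$$X_0\le\tfrac23-\bar\eta,\qquad U\ge\bar\lambda\bar q+\tfrac12\bar q^{\,2},\qquad r\ge\sqrt{3/8}\;\bar\eta\,\bar\iota .$$

| Case | $\bar\eta$ | $\bar\iota$ | $X_0$ | $U$ | $r$ |
|---|---|---|---|---|---|
| $\iota\le1/30$ | $\pi/(3\sqrt3)$ | $1/30$ | $0.062$ | $0.105$ | $0.0124$ |
| $A\le0.96A_0$ | $0.96\,\pi/(3\sqrt3)$ | $0.084$ | $0.086$ | $0.109$ | $0.03$ |

By (17) and (19),
$$X_0\le X\le U,\qquad W+\delta\le X-X_0 .$$
By (19) and (20),
$$X\le\bar\lambda\kappa e+\big(\tfrac12\kappa^2-R\big)e^2 .$$

With $R$ held fixed, the right side is increasing in $e$ on $[0,2/\sqrt3]$. This is because $R\le\frac1{24}$, $\bar\lambda\ge\frac13$ and $\kappa\ge0.18$. Setting $e=2/\sqrt3$ and using (18),
$$X\le U-\tfrac1{18}+\tfrac29\delta+2(X+W+r)^2 .$$

The derivative of the right side in $W$ is at least $4X>\frac29$, which exceeds its derivative in $\delta$. So the right side is largest when $\delta=0$ and $W=X-X_0$. Hence
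$$X\le p(X),\qquad p(t):=U-\tfrac1{18}+2(2t-X_0+r)^2 .$$

In the first case,
$$p(0.062)<0.061,\qquad p(0.105)<0.101 .$$
In the second case,
$$p(0.086)<0.081,\qquad p(0.109)<0.106 .$$
Since $p$ is convex, $p(t)<t$ on all of $[X_0,U]$ in both cases. This contradicts $X\le p(X)$.

Thus $1/30<\iota<1/4$, so condition (2) fails, and $A>0.96A_0$. This proves Theorems B and C. ∎
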